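\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\Jac}{\mathcal{J}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\chr}{\operatorname{char}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\spn}[1]{\langle #1\rangle}

\title{Flags and first derivatives hit circuits: Short proofs for depth-$3$
transcendence degree-$r$ circuits \& depth-$D$ occur-$k$ formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the two main hitting-set theorems of Agrawal, Saha,
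Saptharishi and Saxena (STOC 2012). Neither proof needs the Jacobian criterion,
and each gives a stronger statement than the original.
\begin{itemize}
\item For polynomials in products of linear polynomials of constant
  transcendence degree, we certify algebraic independence by \emph{counting} the
  linear factors that lie in a flag of subspaces. No derivative is taken, and the
  theorem now holds in \emph{every} characteristic.
\item For depth-$D$ occur-$k$ formulas of size $s$, we run one induction whose
  hypothesis mentions only gates and sparse polynomials. The exponent of the
  running time improves from $(2k)^{2D\cdot 2^D}$ to $D(2kD)^{2^{D-3}}$, and
  characteristic zero or above $s^D$ suffices.
\end{itemize}
\end{abstract}

\section{Introduction}

A small arithmetic circuit can compute a polynomial with exponentially many
monomials, so one cannot afford to expand it in order to see whether it is zero.
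This question is known as \emph{polynomial identity testing} (PIT). Its blackbox
version asks for a \emph{hitting-set}: a list of points such that every nonzero
polynomial of a given class is nonzero at one of them. As is customary, the points
have integer coordinates in characteristic zero, and they may come from an
extension when the field is too small.

Among the first classes to receive polynomial time hitting-sets were:
\begin{itemize}
\item sparse polynomials \cite{KS01},
\item depth-$3$ circuits of bounded top fanin \cite{SS12},
\item multilinear formulas of bounded depth and bounded read \cite{SV11,AMV11},
\item polynomials in sparse polynomials of bounded transcendence degree
  \cite{BMS13}.
\end{itemize}
Agrawal, Saha, Saptharishi and Saxena \cite{ASSS} brought these results under one
method, based on the Jacobian criterion for algebraic independence, and used it to
hit two much larger classes. The method is presented again in \cite{Sap13,Sax14},
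and its generators are made succinct in \cite{FSV18}. It needs zero or large
characteristic, a drawback stressed in \cite{Sax14}. For some classes this
assumption has been traded for a bound on the inseparable degree \cite{CS19}. All
the proofs of the two theorems that we know of follow the original route.

\medskip
\noindent\textbf{\large Our contribution - }We reprove both theorems, at full
strength, with considerably less machinery. No lemma of \cite{ASSS} is assumed.
Beyond elementary algebra, the first proof quotes only that valuations extend to
finite field extensions, and the second quotes only the hitting-set for sparse
polynomials. The lower bounds of \cite{ASSS} are separate results and are not
treated here. (Figure~\ref{fig}, in Section~\ref{sec:concl}, compares the proofs.)

\subsection{Two PITs, retold}

Polynomials are \emph{algebraically independent} over $\F$ if they satisfy no
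nonzero polynomial relation with coefficients in $\F$. All maximal independent
subsets of a set of polynomials have the same size. They are its
\emph{transcendence bases}, and their size is its \emph{transcendence degree},
$\trdeg$. The parameters in the theorems below are positive integers.

\begin{theorem}\label{thm:d3}
Let $\F$ be any field. Consider the polynomials $C(T_1,\ldots,T_m)$ in which
$\deg C\le\delta$, every $T_i$ is a product of $d$ linear polynomials of
$\F[x_1,\ldots,x_n]$, and $\trdeg\{T_1,\ldots,T_m\}\le r$. They have a
hitting-set of at most
\[
  \bigl(nd(r+2)^3+1\bigr)\cdot(d\delta+1)^{r+1}
\]
points, which can be constructed in time polynomial in this number.
\end{theorem}

\noindent For a poly-degree circuit $C$ of size $s$ we have $\delta=s^{O(1)}$, so
the time is $\poly(n,(sd)^r)$. This is \cite[Theorem 1.1]{ASSS} without its
hypothesis that $\chr(\F)=0$ or $>d^r$. To our knowledge the case of small
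characteristic is new.

\begin{definition}[\cite{ASSS}]
An \emph{occur-$k$ formula} is a tree whose leaves are $\Sigma\Pi$ formulas, with
no variable appearing in more than $k$ leaves. An internal node is either a $+$
gate or a \emph{power-product} gate. The latter computes $\prod_w w^{e_w}$, where
$w$ runs over its children and $e_w\in\N$. The \emph{depth} is two more than the
height of the tree. The \emph{size} adds up the number of edges, the sizes of the
leaves, $1$ for each $+$ gate, and $\sum_w e_w$ for each power-product gate.
\end{definition}

\noindent As usual, a size bound $s$ also bounds the number $n$ of variables.

\begin{theorem}\label{thm:occ}
Let $D\ge3$ and $R=D(2kD)^{2^{D-3}}$, and suppose that $\chr(\F)=0$ or $>s^D$.
Then occur-$k$ formulas of depth at most $D$ and size at most $s$ have a
hitting-set that can be constructed in time $\poly(s^R)$.
\end{theorem}

\noindent Theorem 1.2 of \cite{ASSS} has running time $\poly(s^{R'})$ and asks for
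$\chr(\F)=0$ or $>s^{R'}$, where $R'=(2k)^{2D\cdot2^D}$. Both $D$ and $2kD$ are at
most $(2k)^D$, so $D\le R\le R'$ and Theorem~\ref{thm:occ} implies it.

\subsection{Our ideas}

Polynomials are certainly algebraically independent if their leading monomials
are. For products of linear forms the converse holds too, in suitable coordinates.
The leading monomial of such a product merely records how many factors lie in each
subspace of a chain. A valuation provides a chain that works, and a \emph{minimal}
chain that works has dimensions $1,2,\ldots,k$, where $k$ is the number of
products. So small a certificate survives a Vandermonde map, and
Theorem~\ref{thm:d3} follows.

The link between valuations and chains comes from tropical geometry. Over
$\mathbb{C}$, our Lemma~\ref{lem:sort} follows from the description by
Dickenstein, Feichtner and Sturmfels \cite[Theorem 3.1]{DFS07} of varieties
parametrized by monomials in linear forms, together with \cite{BG84,AK06}. The
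partition used in Lemma~\ref{lem:shrink} is the usual covering property of the
flats of a matroid. Related flag and rank conditions over $\mathbb{C}$ appear in
\cite{CC07,CDFV12}. Protecting a low-rank certificate by a Vandermonde map is the
plan of \cite{SS12,ASSS}. What we add is a direct derivation of such a certificate
over any field, in place of the Jacobian and the repeated Chinese remaindering.

For Theorem~\ref{thm:occ} we keep two ideas of \cite{ASSS}: move down one layer by
passing to a Jacobian minor, and pull common factors out of its rows. There, the
recursion carries many sets of higher and higher derivatives of gates. We observe
that a \emph{first} derivative of a gate is a rational function of a few gates and
a few sparse polynomials. Hence, if one works with fields instead of rings, the
derivatives of internal gates can be eliminated as soon as they arise, and every
layer poses the same problem as the one above it.

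\section{Preliminaries: Valuations and faithful homomorphisms}

Homomorphisms always fix $\F$. We assume that $\F$ has as many elements as our
constructions use, which is at most polynomial in their running time. If not, we
pass to an extension; this preserves the hypotheses of both theorems.

\begin{fact}[Grid]\label{fact:grid}
A nonzero polynomial does not vanish on all of $A_1\times\cdots\times A_q$ if each
$|A_i|$ exceeds its degree in the $i$-th variable.
\end{fact}

A \emph{valuation} on a field $\K$ is a map $v:\K\to\mathbb{R}\cup\{\infty\}$ that
is infinite exactly at $0$ and satisfies $v(ab)=v(a)+v(b)$ and
$v(a+b)\ge\min\{v(a),v(b)\}$.

\begin{fact}[{Extension, \cite[Chapter XII]{Lang}}]\label{fact:val}
A valuation on $\K$ extends to a valuation on any finite extension of $\K$.
\end{fact}

\begin{fact}[Sparse PIT, \cite{KS01}]\label{fact:sparse}
The $n$-variate polynomials with at most $\sigma$ monomials and degree at most $e$
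have a hitting-set that can be constructed in time $\poly(n,\sigma,e)$.
\end{fact}

A \emph{form} will mean a homogeneous linear polynomial. The next two lemmas are
known; their proofs, a few lines each, are in Appendix~\ref{app}.

\begin{lemma}[Faithful maps, \cite{BMS13,ASSS}]\label{lem:faithful}
Let $\mathbf{T}$ be a finite set of polynomials. If a homomorphism $\Psi$ keeps a
transcendence basis of $\mathbf{T}$ algebraically independent, then $\Psi(f)\ne0$
for every nonzero $f\in\F[\mathbf{T}]$.
\end{lemma}

\begin{lemma}[Vandermonde maps, \cite{GR08}]\label{lem:vdm}
For $b\in\F$, define $\Psi_b:\F[x_0,\ldots,x_n]\to\F[z_1,\ldots,z_q]$ by
$x_i\mapsto\sum_{j=1}^q b^{ij}z_j$. If $W$ is a space of forms with $\dim W\le q$,
then $\Psi_b$ is injective on $W$ for all but at most $nq^2$ values of $b$.
\end{lemma}

\section{Hitting-set for depth-$3$ circuits of constant transcendence degree}

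We first treat products of forms, and homogenize at the end. Let
$T_1,\ldots,T_k\in\F[x_0,\ldots,x_n]$ each be written as a product of nonzero
forms, which we call the \emph{factors}. For a space $V$ of forms, define
$\nu(V)\in\mathbb{Z}^k$ by
\[
  \nu(V)_i:=\text{the number of factors of $T_i$ that lie in $V$, counted with
  multiplicity.}
\]

\begin{definition}
A chain $V_1\subseteq\cdots\subseteq V_k$ of spaces of forms is \emph{regular} if
$\nu(V_1),\ldots,\nu(V_k)$ is a basis of $\Q^k$. A \emph{certifying flag} is a
regular chain with $\dim V_j=j$ for all $j$.
\end{definition}

\noindent The counts are integers whatever the field. For example, the Jacobian
determinant of $T_1=x_1^p$ and $T_2=x_1x_2$ vanishes in characteristic $p$. Still,
$\spn{x_1}\subset\spn{x_1,x_2}$ is a certifying flag, with vectors $(p,1)$ and
$(p,2)$.

\begin{lemma}[Sorting the factors]\label{lem:sort}
If $T_1,\ldots,T_k$ are algebraically independent, then there is a regular chain.
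\end{lemma}
\begin{proof}
Choose $\theta\in\mathbb{R}^k$ with coordinates linearly independent over $\Q$.
Extend $T_1,\ldots,T_k$ to a transcendence basis $\mathcal{B}$ of
$\F(x_0,\ldots,x_n)$. Give $T_i$ weight $\theta_i$ and the other members of
$\mathcal{B}$ weight $0$. For nonzero $P,Q\in\F[\mathcal{B}]$, let $v(P)$ be the
least weight of a monomial of $P$, and let $v(P/Q)=v(P)-v(Q)$. This is a valuation
on $\F(\mathcal{B})$ that is zero on $\F^*$. By Fact~\ref{fact:val} it extends to
$\F(x_0,\ldots,x_n)$.

Let $\gamma_1>\cdots>\gamma_N$ be the values of $v$ on the factors. The forms
$\ell$ with $v(\ell)\ge\gamma_j$ make up an $\F$-vector space $U_j$, and
$U_0:=0\subset U_1\subset\cdots\subset U_N$. The factors in $U_j\setminus U_{j-1}$
are exactly those of value $\gamma_j$. Therefore
\[
  \theta=\bigl(v(T_1),\ldots,v(T_k)\bigr)
        =\sum_{j=1}^N\gamma_j\bigl(\nu(U_j)-\nu(U_{j-1})\bigr).
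\]
A rational vector orthogonal to every $\nu(U_j)$ is thus orthogonal to $\theta$,
and hence is zero. So the $\nu(U_j)$ span $\Q^k$, and some $k$ of them are a basis.
\end{proof}

\begin{lemma}[Minimal is a flag]\label{lem:shrink}
A regular chain that minimizes $\sum_j\dim V_j$ is a certifying flag.
\end{lemma}
\begin{proof}
Put $V_0=0$ and fix $j\ge1$. Let $W$ range over the distinct spaces
$V_{j-1}+\spn{\ell}$, where $\ell$ is a factor in $V_j\setminus V_{j-1}$. Each such
factor lies in exactly one $W$, so
\[
  \nu(V_j)-\nu(V_{j-1})=\sum_W\bigl(\nu(W)-\nu(V_{j-1})\bigr).
\]
The span of $\{\nu(V_i):i\ne j\}$ contains $\nu(V_{j-1})$ but not $\nu(V_j)$, so it
misses some $\nu(W)$. As $V_{j-1}\subset W\subseteq V_j$, replacing $V_j$ by this
$W$ gives a regular chain. By minimality $V_j=W$, that is,
$\dim V_j=\dim V_{j-1}+1$.
\end{proof}

\begin{lemma}[Flags certify]\label{lem:cert}
Let $V_1\subset\cdots\subset V_k$ be a certifying flag. Let
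$\Psi:\F[x_0,\ldots,x_n]\to\F[z_1,\ldots,z_q]$ be a homomorphism that takes forms
to forms and is injective on $V_k+\spn{\ell}$ for every factor $\ell$. Then
$\Psi(T_1),\ldots,\Psi(T_k)$ are algebraically independent.
\end{lemma}
\begin{proof}
After an invertible linear change of the $z$'s we have
$\Psi(V_j)=\spn{z_1,\ldots,z_j}$ for all $j\le k$. Order monomials
lexicographically, with $z_1\prec\cdots\prec z_q$. For a factor $\ell$, the form
$\Psi(\ell)$ is nonzero. Its leading variable is one of $z_1,\ldots,z_j$ iff
$\Psi(\ell)\in\Psi(V_j)$, which by injectivity happens iff $\ell\in V_j$.

Hence, for $a\in\N^k$, the leading monomial of $\prod_i\Psi(T_i)^{a_i}$ has total
degree $a\cdot\nu(V_j)$ in the variables $z_1,\ldots,z_j$. By regularity these $k$
numbers determine $a$. So the products $\prod_i\Psi(T_i)^{a_i}$ have distinct
leading monomials and are linearly independent over $\F$.
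\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:d3}]
Let $q=r+2$, and fix $A,B\subseteq\F$ with $|A|=d\delta+1$ and $|B|=ndq^3+1$. The
hitting-set consists of the points
\begin{equation}\label{eq:points}
  \Bigl(\,\sum_{j=1}^q b^{ij}\alpha_j\Bigr)_{i=1}^n,\qquad
  b\in B,\quad \alpha_1,\ldots,\alpha_{q-1}\in A,\quad
  \alpha_q=1-\alpha_1-\cdots-\alpha_{q-1}.
\end{equation}
The bounds on size and time are immediate. (In characteristic zero, take $A$ and
$B$ to be initial segments of $\N$.)

Let $f=C(T_1,\ldots,T_m)\ne0$. We may assume that no $T_i$ is zero. Homogenize:
\[
  \hat T_i:=x_0^d\,T_i(x_1/x_0,\ldots,x_n/x_0),\qquad
  \hat f:=x_0^{d\delta}f(x_1/x_0,\ldots,x_n/x_0).
\]
Each member of $\mathbf{T}:=\{x_0,\hat T_1,\ldots,\hat T_m\}$ is a product of at
most $d$ nonzero forms. Since $\deg C\le\delta$, we have
$0\ne\hat f\in\F[\mathbf{T}]$. The field $\F(\mathbf{T})$ is generated by $x_0$ and
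the $T_i(x_1/x_0,\ldots,x_n/x_0)$, so $k:=\trdeg\mathbf{T}\le r+1$.

By Lemmas~\ref{lem:sort} and~\ref{lem:shrink}, a transcendence basis of
$\mathbf{T}$ has a certifying flag. Its factors $\ell$ give at most $qd$ spaces
$V_k+\spn{\ell}$, each of dimension at most $q$. By Lemma~\ref{lem:vdm}, some
$\Psi_b$ with $b\in B$ is injective on all of them. Then $\Psi_b(\hat f)\ne0$ by
Lemmas~\ref{lem:cert} and~\ref{lem:faithful}.

As $\Psi_b(\hat f)$ is homogeneous of degree $d\delta$, it stays nonzero on
substituting $z_q=1-z_1-\cdots-z_{q-1}$. By Fact~\ref{fact:grid} it is nonzero at
one of the tuples $\alpha$ in \eqref{eq:points}. At that tuple
$\Psi_b(x_0)=z_1+\cdots+z_q$ equals $1$, so the value of $\Psi_b(\hat f)$ is the
value of $f$ at the corresponding point \eqref{eq:points}.
\end{proof}

\section{Hitting-set for constant-occur formulas of constant depth}

Now $\bx=(x_1,\ldots,x_n)$. For a list $\bg=(g_i)$ of polynomials, $\Jac(\bg)$ is
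the Jacobian matrix $(\partial_{x_j}g_i)$, whose columns are indexed by the
variables. A \emph{top minor} is a nonzero minor of the largest possible order.
(For the zero matrix it is the empty minor, $1$.)

\medskip
\noindent\textbf{Freeing a few variables - }We use the generator of Shpilka and
Volkovich \cite{SV09}. Fix $n$ distinct nodes in $\F$, and let $L_1,\ldots,L_n$ be
their Lagrange polynomials: $L_i$ has degree $n-1$, is $1$ at the $i$-th node, and
is $0$ at the others. For a homomorphism $\Phi$ from $\F[\bx]$ to a polynomial
ring, let
\[
  \Phi^{+r}:\ x_i\ \longmapsto\ \Phi(x_i)+\sum_{j=1}^r y_jL_i(t_j),
\]
where the $y_j$ and $t_j$ are fresh variables. By setting the $t_j$ to nodes, and
any unused $y_j$ to zero, one can add independent variables to any $r$ or fewer
chosen coordinates of $\Phi(\bx)$.

\begin{lemma}[One minor suffices]\label{lem:minor}
Let $\bg$ be a list of at most $r$ polynomials, and let $J$ be a top minor of
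$\Jac(\bg)$ with $\Phi(J)\ne0$. Let $f$ be a nonzero polynomial that lies in the
field $\F(\bg)$. If $\chr(\F)=0$ or $>\deg f$, then $\Phi^{+r}(f)\ne0$.
\end{lemma}
\begin{proof}
Let $S$ be the set of variables indexing the columns of $J$, so $|S|\le r$. By
Cramer's rule, $J$ times any column of $\Jac(\bg)$ is a combination of the columns
in $S$ with polynomial coefficients. By the chain rule, the gradient of $f$ lies in
the row span of $\Jac(\bg)$ over $\F(\bx)$, so it obeys the same relations:
\begin{equation}\label{eq:pde}
  J\cdot\partial_{x}f=\sum_{x'\in S}c_{x,x'}\,\partial_{x'}f
  \qquad\text{for every variable $x$, where } c_{x,x'}\in\F[\bx].
\end{equation}
Put $a_i=\Phi(x_i)$, and expand polynomials in powers of the $x_i-a_i$ over the
field $\F(a_1,\ldots,a_n)$. Let $\ord(p)$ be the least degree of a term of $p$,
counting only those $x_i-a_i$ with $x_i\notin S$. This order is additive on
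products, and $\ord(J)=0$ because $J(a)=\Phi(J)\ne0$.

Suppose that $e:=\ord(f)\ge1$. Pick a term of $f$ of order $e$, and a variable
$x\notin S$ that appears in it. Its exponent there is nonzero in $\F$, so the left
side of \eqref{eq:pde} has order exactly $e-1$. Differentiating by a variable of
$S$ cannot lower the order, so the right side has order at least $e$. This is a
contradiction.

Thus $\ord(f)=0$, which says that $f$ stays nonzero when $x_i=a_i$ for all
$x_i\notin S$. Up to a shift and renaming of the variables in $S$, this restriction
is a specialization of $\Phi^{+r}(f)$.
\end{proof}

\noindent\textbf{Gates and families - }Fix an occur-$k$ formula of depth at most
$D$ and size at most $s$. We may assume that all its exponents $e_w$ are positive.
We count leaves as gates, and identify a gate with the polynomial it computes. The
\emph{height} of a gate is that of its subtree, so leaves have height $0$ and the
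output has height at most $D-2$. A gate of height $h$ has degree at most
$s^{h+1}\le s^{D-1}$.

A variable \emph{occurs} in a gate if it appears in a leaf of its subtree. Distinct
gates of equal height have disjoint subtrees, and so
\begin{equation}\label{eq:occur}
  \text{a variable occurs in at most $k$ gates of each height.}
\end{equation}
Call a polynomial \emph{sparse} if it has at most $s$ monomials and degree at most
$s$. Leaves are sparse, and so are the derivatives of sparse polynomials.

\begin{definition}
An \emph{$(h,r)$-family} is a list of at most $r$ polynomials, each of which is
sparse or is a gate of height at most $h$.
\end{definition}

\begin{lemma}[Descent]\label{lem:descent}
Let $\bg$ be an $(h,r)$-family with $1\le h\le D-2$, and let $J$ be a minor of
$\Jac(\bg)$. Then $J=P\cdot J'$, where $P$ is a product of powers of gates of
height less than $h$, and $J'$ is a polynomial that lies in the field generated by
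an $\bigl(h-1,\ r^2+k(D-1)r\bigr)$-family.
\end{lemma}
\begin{proof}
Let $S$ be the set of variables indexing the columns of $J$, so $|S|\le r$. The new
family consists of
\begin{enumerate}
\item[(a)] the gates of height less than $h$ in which a variable of $S$ occurs;
\item[(b)] the derivatives $\partial_x\lambda$, for $x\in S$ and leaves $\lambda$
  in which $x$ occurs;
\item[(c)] the derivatives $\partial_xp$, for $x\in S$ and sparse members $p$ of
  $\bg$.
\end{enumerate}
By \eqref{eq:occur} it has at most $khr+kr+r^2\le r^2+k(D-1)r$ members. Let $\K$ be
the field it generates.

We claim that $\partial_xg\in\K$ for every $x\in S$ and every gate $g$ of height
less than $h$. Use induction on the height. We may assume that $g\ne0$ and that $x$
occurs in $g$, as otherwise the derivative is zero. Leaves are covered by (b), and
$+$ gates by linearity. For a power-product gate,
\[
  \partial_xg=g\cdot\sum_w e_w\,\frac{\partial_xw}{w},
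\]
where $w$ runs over the children in which $x$ occurs. Here $g$ and the $w$ are
nonzero and listed in (a), and $\partial_xw\in\K$ by induction. This proves the
claim.

By the claim, linearity and (c), every row of the matrix of $J$ has its entries in
$\K$, except possibly the rows of power-product gates $g$ of height exactly $h$.
Write such a gate as $g=P_g\cdot g^\circ$, where $g^\circ$ collects the powers of
those children in which a variable of $S$ occurs, and $P_g$ collects the rest. For
$x\in S$ we have $\partial_xg=P_g\cdot\partial_xg^\circ$. The polynomial
$\partial_xg^\circ$ lies in $\K$ by the product rule, (a) and the claim. Pulling
each $P_g$ out of its row leaves a determinant $J'$ whose entries are polynomials
in $\K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:occ}]
Put $r_{D-2}=1$, $r_{D-3}=kD$, and $r_{h-1}=2r_h^2$ for $1\le h\le D-3$. Then
\[
  r_h^2+k(D-1)r_h\le r_{h-1}\quad(1\le h\le D-2),\qquad
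  \sum_h r_h\le 2r_0=(2kD)^{2^{D-3}}=R/D .
\]
Take the hitting-set of Fact~\ref{fact:sparse} for $s^{2r_0}$ monomials and degree
$s^2$, and interpolate a curve through its points. This gives a homomorphism
$\Phi_{-1}:\F[\bx]\to\F[u]$, of degree $s^{O(r_0)}$, that keeps every nonzero
polynomial with these bounds nonzero. For $0\le h\le D-2$ let
$\Phi_h:=(\Phi_{h-1})^{+r_h}$. These maps do not depend on the formula. We prove by
induction on $h$:
\begin{quote}
$(\ast_h)$\quad $\Phi_h(f)\ne0$ for every nonzero polynomial $f$ of degree at most
$s^D$ that lies in the field generated by an $(h,r_h)$-family $\bg$.
\end{quote}
Let $J$ be a top minor of $\Jac(\bg)$, and let $\rho$ be its order. Note that
$\rho\le r_h$ and $\rho\le n\le s$. By Lemma~\ref{lem:minor} it is enough to show
that $\Phi_{h-1}(J)\ne0$.

If $h=0$, the entries of $\Jac(\bg)$ are sparse. So $J$ has at most
$\rho!\,s^\rho\le s^{2r_0}$ monomials and degree at most $s^2$, whence
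$\Phi_{-1}(J)\ne0$.

If $h\ge1$, write $J=P\cdot J'$ as in Lemma~\ref{lem:descent}. The polynomial $J'$
and the gates in $P$ all divide $J$, so they are nonzero and have degree at most
$\rho s^{D-1}\le s^D$. Now $J'$ lies in the field of an $(h-1,r_{h-1})$-family, and
each gate in $P$ is such a family by itself. By $(\ast_{h-1})$ they all have
nonzero images under $\Phi_{h-1}$, and therefore so does $J$. This completes the
induction.

The output gate $f$ is a $(D-2,1)$-family, so $f\ne0$ implies
$\Phi_{D-2}(f)\ne0$. This polynomial has degree $s^{O(r_0+D)}$ in $u$, and degree
at most $s^D$ in each of at most $4r_0$ other variables. Fact~\ref{fact:grid} gives
a grid of $s^{O(Dr_0)}=\poly(s^R)$ points that hits it. The values of
$\Phi_{D-2}(\bx)$ on this grid form the hitting-set, and they can be computed in
time $\poly(s^R)$. In characteristic zero, use integer grids and interpolate at
consecutive integers. The Lagrange polynomials are then integer-valued, so the
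coordinates are integers of $\poly(s^R)$ bits.
\end{proof}

\subsection{The case of depth-$4$}

At $D=4$ we get $R=256k^2$. Thus the running time $s^{O(k^2)}$, which takes a
separate argument in \cite[Theorem 1.3]{ASSS}, is a special case of
Theorem~\ref{thm:occ}. The hypothesis there is $\chr(\F)=0$ or $>s^{2k}$, which
implies ours when $k\ge2$. For $k=1$ we ask for $s^4$ in place of $s^2$.

\section{Conclusion}\label{sec:concl}

Lemmas~\ref{lem:sort}--\ref{lem:cert}, with $\Psi$ the identity, say that products
of forms over any field are algebraically independent if and only if they have a
certifying flag. This is why the characteristic disappears from
Theorem~\ref{thm:d3}. In Theorem~\ref{thm:occ} it is used at a single point: in
Lemma~\ref{lem:minor}, differentiating must lower the order of vanishing by exactly
one. Can that step be replaced by one that works over every field? It would also be
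interesting to make $R$ singly exponential in $D$. In our proof the only obstacle
is the $r^2$ sparse polynomials in item (c) of Lemma~\ref{lem:descent}.

\begin{figure}[ht]
\caption{Comparison with the earlier proofs}\label{fig}
\centering\medskip
{\footnotesize
\begin{tabular}{|l|l|p{5cm}|p{4.6cm}|}
\hline
\multicolumn{2}{|c|}{} & \textbf{Proof in \cite{ASSS}} & \textbf{This paper}\\
\hline
Theorem~\ref{thm:d3} & \emph{Steps}
 & Jacobian criterion; depth-$3$ expansion of the Jacobian; contents and simple
   parts; induction by Chinese remaindering; reverse induction; lifting by a second
   Vandermonde map
 & Sort the factors by a valuation; take a minimal chain; compare leading
   monomials\\
\cline{2-4}
 & \emph{Characteristic} & $0$ or $>d^r$ & any\\
\hline
Theorem~\ref{thm:occ} & \emph{Steps}
 & Jacobian criterion; faithful maps and their lifting; top fanin reduction;
   recursion on collections of sets of higher derivatives of disjoint groups of
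   gates
 & Compare orders of vanishing; induct on lists of gates and sparse polynomials\\
\cline{2-4}
 & \emph{Exponent} & $R'=(2k)^{2D\cdot2^D}$ & $R=D(2kD)^{2^{D-3}}$\\
\cline{2-4}
 & \emph{Characteristic} & $0$ or $>s^{R'}$ & $0$ or $>s^D$\\
\hline
\end{tabular}

\smallskip
Both proofs of Theorem~\ref{thm:d3} also use Lemmas~\ref{lem:faithful}
and~\ref{lem:vdm}. Both proofs of Theorem~\ref{thm:occ} use sparse PIT.}
\end{figure}

\begin{thebibliography}{CDFV12}
\small

\bibitem[AK06]{AK06} F.~Ardila and C.~Klivans. The Bergman complex of a matroid and
phylogenetic trees. \emph{J. Combin. Theory Ser. B} 96, 2006.

\bibitem[AMV11]{AMV11} M.~Anderson, D.~van Melkebeek and I.~Volkovich.
Derandomizing polynomial identity testing for multilinear constant-read formulae.
\emph{CCC} 2011.

\bibitem[ASSS]{ASSS} M.~Agrawal, C.~Saha, R.~Saptharishi and N.~Saxena. Jacobian
hits circuits: Hitting-sets, lower bounds for depth-$D$ occur-$k$ formulas \&
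depth-$3$ transcendence degree-$k$ circuits. \emph{STOC} 2012; \emph{SIAM J.
Comput.} 45(4):1533--1562, 2016. Theorem numbers refer to arXiv:1111.0582.

\bibitem[BG84]{BG84} R.~Bieri and J.~R.~J.~Groves. The geometry of the set of
characters induced by valuations. \emph{J. Reine Angew. Math.} 347, 1984.

\bibitem[BMS13]{BMS13} M.~Beecken, J.~Mittmann and N.~Saxena. Algebraic
independence and blackbox identity testing. \emph{Inform. and Comput.} 222, 2013.
arXiv:1102.2789.

\bibitem[CC07]{CC07} R.~Curran and E.~Cattani. Restriction of $A$-discriminants and
dual defect toric varieties. \emph{J. Symbolic Comput.} 42, 2007.
arXiv:math/0510615.

\bibitem[CDFV12]{CDFV12} D.~C.~Cohen, G.~Denham, M.~Falk and A.~Varchenko.
Vanishing products of one-forms and critical points of master functions.
\emph{Adv. Stud. Pure Math.} 62, 2012. arXiv:1010.3743.

\bibitem[CS19]{CS19} P.~Chatterjee and R.~Saptharishi. Constructing faithful
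homomorphisms over fields of finite characteristic. \emph{FSTTCS} 2019.

\bibitem[DFS07]{DFS07} A.~Dickenstein, E.~M.~Feichtner and B.~Sturmfels. Tropical
discriminants. \emph{J. Amer. Math. Soc.} 20, 2007. arXiv:math/0510126.

\bibitem[FSV18]{FSV18} M.~A.~Forbes, A.~Shpilka and B.~L.~Volk. Succinct hitting
sets and barriers to proving lower bounds for algebraic circuits. \emph{Theory
Comput.} 14, 2018. arXiv:1701.05328.

\bibitem[GR08]{GR08} A.~Gabizon and R.~Raz. Deterministic extractors for affine
sources over large fields. \emph{Combinatorica} 28, 2008.

\bibitem[KS01]{KS01} A.~Klivans and D.~Spielman. Randomness efficient identity
testing of multivariate polynomials. \emph{STOC} 2001.

\bibitem[Lan02]{Lang} S.~Lang. \emph{Algebra}, revised third edition. Springer,
2002.

\bibitem[Sap13]{Sap13} R.~Saptharishi. \emph{Unified Approaches to Polynomial
Identity Testing and Lower Bounds}. PhD thesis, Chennai Mathematical Institute,
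2013.

\bibitem[Sax14]{Sax14} N.~Saxena. Progress on polynomial identity testing - II.
arXiv:1401.0976, 2014.

\bibitem[SS12]{SS12} N.~Saxena and C.~Seshadhri. Blackbox identity testing for
bounded top-fanin depth-$3$ circuits: The field doesn't matter. \emph{SIAM J.
Comput.} 41, 2012.

\bibitem[SV09]{SV09} A.~Shpilka and I.~Volkovich. Improved polynomial identity
testing for read-once formulas. \emph{APPROX-RANDOM} 2009.

\bibitem[SV11]{SV11} S.~Saraf and I.~Volkovich. Black-box identity testing of
depth-$4$ multilinear circuits. \emph{STOC} 2011.

\end{thebibliography}

\appendix
\section{Proofs of the preliminary lemmas}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:faithful}]
Let $\mathcal{B}$ be the transcendence basis. Since $f$ is algebraic over
$\F(\mathcal{B})$, it satisfies a nontrivial equation $P_ef^e+\cdots+P_1f+P_0=0$
with all $P_i\in\F[\mathcal{B}]$. After dividing by a power of $f$ we may assume
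that $P_0\ne0$. If $\Psi(f)=0$ then $\Psi(P_0)=0$, which contradicts the algebraic
independence of $\Psi(\mathcal{B})$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:vdm}]
Choose a basis $\ell_1,\ldots,\ell_w$ of $W$ in echelon form, so that the
polynomials $p_a(t):=\ell_a(1,t,\ldots,t^n)$ are monic of degrees
$i_1<\cdots<i_w\le n$. The coefficient of $z_j$ in $\Psi_b(\ell_a)$ is $p_a(b^j)$.
Hence $\Psi_b$ is injective on $W$ unless $b$ is a root of
$\det\bigl(p_a(t^j)\bigr)_{1\le a,j\le w}$. In this determinant the term of a
permutation $\pi$ has degree $\sum_a i_a\pi(a)$. By the rearrangement inequality,
the identity is the only permutation that maximizes this sum. So the determinant is
a nonzero polynomial of degree at most $nq^2$.
\end{proof}

\end{document}
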